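\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ee}{\epsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{\bf Four-manifolds with 3-positive curvature operator\\ and large second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In 1986, R. Hamilton \cite{H2} showed by the Ricci flow that $S^4$ and $\RP^4$ are the only closed four-manifolds with positive curvature operator. It is natural to ask how many eigenvalues may be added together before this rigidity disappears. The curvature operator is called \emph{$k$-positive} if the sum of its $k$ lowest eigenvalues is positive. H. Chen \cite{Ch} extended Hamilton's theorem to 2-positive curvature operators, and B\"ohm and Wilking \cite{BW} proved in every dimension that such manifolds are diffeomorphic to space forms. For K\"ahler manifolds, X. X. Chen and H. Li \cite{CL} split the curvature operator into blocks and showed that 2-positivity of the traceless block is preserved by the flow.

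For larger $k$, the main source of information is the Bochner technique. Petersen and Wink \cite{PW} proved that $b_p=0$ on a closed $n$-manifold with $(n-p)$-positive curvature operator, for $1\le p\le n/2$. Wink \cite{W} recently improved this for $p\ge3$, and showed that the underlying pointwise estimate cannot be improved for $p=2$. Thus $(n-2)$-positivity forces $b_2=0$, while $(n-1)$-positivity still implies positive Ricci curvature. In the introduction of \cite{PW}, Petersen and Wink asked:
\begin{quote}
\emph{Are there closed, simply connected Riemannian manifolds with $\lambda_1+\ldots+\lambda_{n-1}>0$ and large second Betti number?}
\end{quote}
They noted that $\CP^2$ is 3-positive and has $b_2=1$. As far as we know, no example with $b_2\ge2$ has been found. The product metric on $S^2\times S^2$, for instance, has four zero eigenvalues. We answer the question affirmatively.

\begin{theo}\label{main}
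For all $k,l\ge0$, the manifolds
\[
k\,\CP^2\,\#\,l\,\overline{\CP}{}^2\qquad\text{and}\qquad \#_k\,(S^2\times S^2)
\]
carry Riemannian metrics with 3-positive curvature operator.
\end{theo}

Metrics of positive Ricci curvature on four-manifolds with these homeomorphism types were found by Sha and Yang \cite{SY}. Perelman \cite{P} gave another construction on $k\,\CP^2$, by gluing pieces with convex boundary. His method was developed by Burdick \cite{Bu}, and adapted to intermediate Ricci curvature by Reiser and Wraith \cite{RW}. Positive Ricci curvature tests the curvature operator only on the subspaces $v\wedge v^\perp$. In contrast, 3-positivity tests it on every three-dimensional space of 2-forms, and so it constrains the Weyl tensor as well.

Borrowing Perelman's word, we call a compact connected four-manifold a \emph{core} if its boundary is diffeomorphic to $S^3$ or $\RP^3$, and it has a metric with 3-positive curvature operator whose boundary is strictly convex and has positive sectional curvature. Let $E_1,E_2$ be the disc bundles over $S^2$ of Euler number $1$ and $2$. Let $E_*$ be the complement of an open ball around the smooth point $[0:0:1]$ of the weighted projective plane $\CP(1,2,1)$. It is an orbifold disc bundle over the teardrop $\CP(1,2)$, with one singular point, of type $\RR^4/\pm1$. Theorem \ref{main} follows by applying the next result repeatedly.

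\begin{theo}\label{core}
Let $E$ be $E_1$, $E_2$ or $E_*$. Choose a finite, possibly empty, set of points on the zero section, containing the singular point if there is one. Remove a small ball, or a ball modulo $\pm1$, around each point. Glue a core into each hole by any diffeomorphism of the boundaries. Then the resulting manifold is a core.
\end{theo}

\begin{rem}
The algebraic idea is taken from \cite{Ch}, and a similar one appears in \cite{CL}: a sum of lowest eigenvalues is a minimum over orthonormal frames, hence concave, and it can be studied after splitting off a block of the curvature operator. There, concavity is used in the maximum principle. Here it is used to smooth metrics. The gluing in Section 3 follows Perelman \cite{P}, and the slowly varying cone follows \cite{P} and Colding and Naber \cite{CN}. For Ricci curvature, resolutions of quotient singularities were constructed by Zhou \cite{Z}. The main new ingredients are the explicit metric of Lemma \ref{model} and its smoothing in Lemma \ref{smooth}, whose curvature bound is uniform enough to allow any number of holes. All our examples have dimension four, and we make no claim about $n\ge5$.
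\end{rem}

Combined with the standard theorems of four-dimensional topology, Theorem \ref{main} gives a classification up to homeomorphism.

\begin{cor}\label{class}
For a closed simply connected smooth four-manifold $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is homeomorphic to a manifold with 3-positive curvature operator;
\item $M$ is homeomorphic to a manifold with positive scalar curvature;
\item $M$ is not spin, or has signature zero.
\end{enumerate}
\end{cor}

\section{Basic Riemannian geometry}

\subsection{Setup of notations}

We write $R$ for the curvature tensor and $\cR$ for the curvature operator on $\Lambda^2$, with $\cR=I$ on the unit sphere. Symmetric forms are identified with operators by the metric, and $\|\cdot\|$ is the operator norm. The second fundamental form $\II$ of a boundary is taken with respect to the outward normal, so that $\II=I$ for the Euclidean unit ball.

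For a metric $dt^2+g_t$ put $\II=\frac12\partial_tg_t$ and $S=g_t^{-1}\II$. For vectors tangent to the slices,
\begin{align}
R(\partial_t,X,\partial_t,Y)&=(-\partial_t\II+\II^2)(X,Y)=-\langle(\partial_tS+S^2)X,Y\rangle,\label{rad}\\
R(X,Y,\partial_t,Z)&=(\nabla_Y\II)(X,Z)-(\nabla_X\II)(Y,Z),\label{cod}\\
R(X,Y,Z,W)&=(R^{g_t}-\II\wedge\II)(X,Y,Z,W),\label{gauss}
\end{align}
where $(\II\wedge\II)(X,Y,Z,W)=\II(X,Z)\II(Y,W)-\II(X,W)\II(Y,Z)$. We call these the radial, mixed and tangential blocks of $\cR$.

Under a conformal change $\tilde g=e^{2w}g$, the curvature operator and the shape operator of a hypersurface with unit normal $\nu$ become
\begin{equation}\label{conf}
e^{2w}\tilde\cR=\cR-\mathcal D\big(\Hess w-dw^2+\tfrac12|dw|^2g\big),\qquad e^w\tilde S=S+(\partial_\nu w)I.
\end{equation}
Here $\mathcal D(T)(X\wedge Y)=TX\wedge Y+X\wedge TY$, so $T\le cI$ implies $\mathcal D(T)\le2cI$.

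\subsection{Metrics on circle bundles}

Let $(\Sigma,h)$ be an oriented surface with Gauss curvature $K$. Let $\theta$ be a connection form on a circle bundle over $\Sigma$, with fibres of period $2\pi$, such that $d\theta=2\tau\,dA_h$ for a constant $\tau$. Consider
\begin{equation}\label{ansatz}
g=dr^2+a(r)^2\theta^2+b(r)^2h,
\end{equation}
with orthonormal coframe $e^0=dr$, $e^1=a\theta$, $e^2$, $e^3$. Put
\[
f=\frac{\tau a}{b^2},\qquad m=f\Big(\frac{a'}a-\frac{b'}b\Big),\qquad \kappa=\frac{K-b'^2}{b^2}-3f^2 .
\]
Let $\omega$ be the Levi-Civita form of $h$, with $d\omega=K\,dA_h$. The equations $de^i=-\sum_j\omega_{ij}\wedge e^j$ are solved by
\begin{gather*}
\omega_{10}=\frac{a'}ae^1,\qquad \omega_{20}=\frac{b'}be^2,\qquad \omega_{30}=\frac{b'}be^3,\\
\omega_{12}=fe^3,\qquad \omega_{13}=-fe^2,\qquad \omega_{23}=\omega-fe^1 .
\end{gather*}
Write $e^{ij}=e^i\wedge e^j$. Computing $d\omega_{ij}+\sum_k\omega_{ik}\wedge\omega_{kj}$, we obtain in the basis $e^{02},e^{31};\,e^{03},e^{12};\,e^{01},e^{23}$
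\begin{equation}\label{blocks}
\cR=P\oplus P\oplus\begin{pmatrix}-a''/a&-2m\\-2m&\kappa\end{pmatrix},\qquad
P=\begin{pmatrix}-b''/b&m\\ m&f^2-\frac{a'b'}{ab}\end{pmatrix}.
\end{equation}
If $a$ is odd, $a'(0)=1$, and $b$ is even and positive, then $g$ extends smoothly over the zero section of the disc bundle. Over an orbifold the same holds in uniformizing charts.

\subsection{The Ricci flow and isotopies in dimension three}

We use two published results.
\begin{enumerate}
\item[(A)] (Hamilton \cite{H1,H2}.) On a closed three-manifold of positive sectional curvature, the normalized Ricci flow keeps the sectional curvature positive and converges smoothly to a metric of constant curvature.
\item[(B)] (Cerf \cite{Ce}, Bonahon \cite{Bo}.) Every diffeomorphism of the round $S^3$ or $\RP^3$ is isotopic to an isometry.
\end{enumerate}
In (A), follow the flow for a long time, then take the straight segment to the limit, and normalize the volume. This joins the initial metric to one of constant curvature by a piecewise smooth path of positively curved metrics of equal volume.

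\section{The 3-positive curvature operator}

\subsection{Definition and a block estimate}

For a symmetric operator $A$ on a space of dimension at least three, let $\sigma(A)$ be the sum of its three lowest eigenvalues. Then
\[
\sigma(A)=\min\Big\{\sum_{i=1}^3\langle Av_i,v_i\rangle:\ v_1,v_2,v_3\text{ orthonormal}\Big\}.
\]
Hence $\sigma$ is concave and nondecreasing, and $|\sigma(A)-\sigma(A')|\le3\|A-A'\|$. We call a metric \emph{3-positive} if $\sigma(\cR)>0$ everywhere. A large positive block can be split off at a small cost.

\begin{lem}\label{schur}
Suppose that $A$ has size at least three, $\|A\|\le c/2$ and $D\ge cI$, where $c>0$. Then
\[
\sigma\begin{pmatrix}A&F\\F^t&D\end{pmatrix}\ge\sigma(A)-\frac{6\|F\|^2}c .
\]
\end{lem}

\begin{proof}
Since $2|\langle x,Fy\rangle|\le\frac2c\|F\|^2|x|^2+\frac c2|y|^2$, the matrix is bounded below by $(A-\frac2c\|F\|^2I)\oplus\frac c2I$. The eigenvalues of the first summand are at most $c/2$, so it contains the three lowest ones.
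\end{proof}

\subsection{Geometric properties of 3-positive metrics}

The first property is Perelman's gluing lemma \cite{P} for our condition. See \cite{RW2,Fr} for extensions of that lemma to other curvature conditions. We include a proof.

\begin{prop}\label{glue}
Let two compact 3-positive manifolds be glued by an isometry between boundary components, and suppose that $\II_1+\II_2>0$ there. Then the union has a smooth 3-positive metric which equals the given ones outside an arbitrarily small neighbourhood of the interface.
\end{prop}

\begin{proof}
Near the interface the metric is $dt^2+g_t$, where $g_t$ is continuous, and smooth on each side of $t=0$. Denote one-sided limits at $t=0$ by subscripts $\pm$. The hypothesis says that $J=\II_--\II_+$ is positive definite.

Let $\rho$ be a smooth even probability density, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Put $g^\ee_t=\int g_{t-\ee s}\,\rho(s)\,ds$. For $|t|\ge\ee$ the 2-jets of $g^\ee$ and $g$ differ by $O(\ee)$. For $|t|\le\ee$ let $q=\int_{-1}^{t/\ee}\rho$. Up to errors which are $O(\ee)$ together with their tangential derivatives,
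\begin{gather*}
g_t^\ee=g_0,\qquad \II^\ee=(1-q)\II_-+q\II_+,\\
\partial_t\II^\ee=(1-q)(\partial_t\II)_-+q(\partial_t\II)_+-\ee^{-1}\rho(t/\ee)J .
\end{gather*}
By \eqref{rad}--\eqref{gauss}, we have, as bilinear forms on $\Lambda^2$,
\[
R^\ee=(1-q)R_-+qR_++Q+O(\ee).
\]
Here $Q$ has no mixed block, and its radial and tangential blocks are
\[
\ee^{-1}\rho(t/\ee)J-q(1-q)J^2\qquad\text{and}\qquad q(1-q)\,J\wedge J .
\]
The monotonicity of $\rho$ gives $q(1-q)\le\min(q,1-q)\le\rho(t/\ee)$. So $Q\ge0$ as soon as $\ee J\le I$. Since $\sigma$ is nondecreasing and concave, $dt^2+g_t^\ee$ is 3-positive for small $\ee$.

Finally, interpolate between $g^\ee$ and $g$ with a fixed cutoff function equal to one near $t=0$. On the transition region $g^\ee\to g$ in $C^2$, so the result is 3-positive.
\end{proof}

\begin{defi}
Let $W$ be a compact four-manifold with connected boundary $N$. We say that $W$ \emph{fills} a metric $h$ on $N$ if $W$ has a 3-positive metric which induces $h$ and satisfies $\II>I$.
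\end{defi}

If $W$ fills $h$, then by scaling it fills $c^2h$ for all $0<c\le1$, and for $c$ slightly greater than one. It also fills $\phi^*h$ whenever $\phi$ is isotopic to the identity, because such a $\phi$ extends over $W$.

\begin{prop}\label{neck}
Let $h_s$, $0\le s\le1$, be a piecewise smooth path of metrics on $N$, all of the same volume and with sectional curvature greater than one. If $W$ fills $h_0$, then it fills $h_1$.
\end{prop}

\begin{proof}
It suffices to treat a smooth path. By Moser's argument \cite{Mo}, after pulling back by an isotopy we may assume that the volume form of $h_s$ is independent of $s$. Put $k_s=e^{2\beta(2-s)}h_s$, where $\beta>0$ is so small that $W$ fills $k_0$ and each $k_s$ has sectional curvature greater than one. Since $\dim N=3$, this means that $\cR^{k_s}\ge(1+2c)I$ for some $c>0$. The operator $T=\frac12k_s^{-1}\partial_sk_s$ has trace $-3\beta$.

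For large $L$, consider on $[1,e^L]\times N$ the metric
\[
dt^2+t^2k_s,\qquad s=L^{-1}\log t .
\]
Its slices have $S=t^{-1}(I+L^{-1}T)$. By \eqref{rad}--\eqref{gauss},
\[
t^2\cR=\begin{pmatrix}-L^{-1}T+O(L^{-2})&O(L^{-1})\\ O(L^{-1})&\cR^{k_s}-I+O(L^{-1})\end{pmatrix}.
\]
The radial block has size three, so its value of $\sigma$ is its trace. Lemma \ref{schur} gives
\[
\sigma(t^2\cR)\ge3\beta L^{-1}-O(L^{-2})>0 .
\]
At $t=1$ the induced metric is $k_0$, and the outward second fundamental form is $-I+O(L^{-1})$. So Proposition \ref{glue} attaches this collar to $W$ when $L$ is large. Multiply the resulting metric by $e^{-2L-2\beta}$. The new boundary has metric $h_1$ and $\II=e^\beta(I+O(L^{-1}))>I$.
\end{proof}

\begin{prop}\label{round}
Let $W$ be a core, and identify $\partial W$ with $S^3$ or $\RP^3$ by any diffeomorphism. There is $c_W>0$ such that $W$ fills the standard round metric of radius $c$ for every $0<c\le c_W$.
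\end{prop}

\begin{proof}
By (A), join the boundary metric to one of constant curvature through positively curved metrics of equal volume. Scale $W$ and the path down until $\II>I$ and all sectional curvatures along the path exceed one. By Proposition \ref{neck}, $W$ fills a metric of constant curvature. This metric is the pull-back of a standard round metric by a diffeomorphism, which by (B) can be chosen isotopic to the identity. Hence $W$ fills that standard metric, and all smaller ones.
\end{proof}

\section{Proof of Theorem \ref{core}}

In each of the three cases, $\partial E$ is a circle bundle or a Seifert bundle over the zero section $\Sigma$. Orient $\Sigma$ so that the Euler number $e$ is positive. A connection with $d\theta=2\tau\,dA_h$ exists provided that $\tau\,\mathrm{Area}(h)=\pi e$. We choose $h$ and $\tau$ so that also
\begin{equation}\label{data}
K\ge2\tau,\qquad \tfrac14\le\tau\le\tfrac12 .
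\end{equation}
For $E_1$ and $E_2$, take the unit sphere and $\tau=e/4$. For $E_*$ we have $e=\frac12$, and we take
\[
h=\frac{dx^2}{U(x)}+U(x)\,d\varphi^2,\qquad U=x-\frac{x^2+x^4}2,\qquad 0\le x\le1,\quad\varphi\in\RR/2\pi\mathbb Z .
\]
Here $U>0$ on $(0,1)$, $U(0)=U(1)=0$, $U'(0)=1$ and $U'(1)=-2$. So $h$ is a smooth orbifold metric on the teardrop, with cone angle $\pi$ at $x=0$. Its area is $2\pi$, and $K=-U''/2=\frac12+3x^2$. Thus $\tau=\frac14$ satisfies \eqref{data}.

We use metrics \eqref{ansatz} in which $b$ is determined by $a$ as follows:
\begin{equation}\label{defb}
y(r)=1-\tau\int_0^ra,\qquad b^2=B=1+\tfrac25y^2 .
\end{equation}
Put $p=\tau a'$ and $\Phi=\tau^2a^2$. Then $bb'=-\frac25y\tau a$, and differentiating once more gives
\begin{equation}\label{P}
P=\frac p{5B}\begin{pmatrix}2y&5\\5&2y\end{pmatrix}+\frac\Phi{5B^2}\begin{pmatrix}-2&2y\\2y&5\end{pmatrix},\qquad
\kappa=\frac KB-\Big(3+\frac{4y^2}{25}\Big)\frac\Phi{B^2}.
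\end{equation}
Recall that $m$ is the off-diagonal entry of $P$. For $\ee>0$, identify $E$ with the disc bundle $\{r\le\ell\}$, where $\ell=\pi/(2\sqrt\ee)$.

Two lemmas are needed. The first gives a metric with a small cone angle along the zero section.

\begin{lem}\label{model}
Let $g^0$ be the metric defined by $a_0=\tau^{-1}\sqrt\ee\,\sin(\sqrt\ee\,r)$. If $\ee$ is small, then $\sigma(\cR)>\ee/25$ on $0<r\le\ell$. Moreover, the boundary $r=\ell$ is totally geodesic and has positive sectional curvature.
\end{lem}

\begin{proof}
We have $y=\cos(\sqrt\ee\,r)\in[0,1]$, $p=\ee y$, $\Phi=\ee(1-y^2)$ and $-a_0''/a_0=\ee$. Substitution in \eqref{P} gives
\[
P=\ee I-\frac{7\ee}{5B^2}\begin{pmatrix}1&-y\\-y&y^2\end{pmatrix}.
\]
So the $5\times5$ block $P\oplus P\oplus(\ee)$ of \eqref{blocks} has eigenvalues $\ee\mu,\ee\mu,\ee,\ee,\ee$, where $\mu=1-7(1+y^2)/(5B^2)<1$. Now
\[
2\mu+1=\frac{12y^4-10y^2+5}{25B^2}\ge\frac{35/12}{49}>\frac1{20}.
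\]
Also $|2m|\le3\ee$ and $\kappa\ge\frac5{14}-4\ee\ge\frac13$. Lemma \ref{schur} yields $\sigma(\cR)\ge\ee/20-162\ee^2$.

At $r=\ell$ we have $y=0$ and $a_0'=b'=0$. So the boundary is totally geodesic, and its curvature operator has eigenvalues $\ee,\ee,\kappa$.
\end{proof}

We now remove the cone angle, and do so very slowly. For $0<\eta\le\frac12$ and $\delta>0$, put
\[
a=a_0+\psi,\qquad \psi=\Big(1-\frac\ee\tau\Big)\,r\Big(1+\frac{r^2}{\delta^2}\Big)^{-\eta/2}.
\]
Let $g$ be the metric given by \eqref{ansatz} and \eqref{defb}. Since $a$ is odd and $a'(0)=1$, it is a smooth metric, or orbifold metric, on $E$. With $z=r^2/(\delta^2+r^2)$ one computes
\begin{equation}\label{psi}
\frac{r\psi'}\psi=1-\eta z,\qquad -\frac{\psi''}\psi=\frac{\eta\,(3-(2+\eta)z)}{\delta^2+r^2}\ge\frac\eta{2(\delta^2+r^2)} .
\end{equation}
In particular $\psi$ is increasing and concave. Using also $x\cot x\ge1-x^2$ on $(0,\pi/2]$, we get
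\begin{equation}\label{abounds}
0<a\le r,\qquad 0\le a'\le1,\qquad a''\le0,\qquad 1-\eta-r^2\le\frac{ra'}a\le1
\end{equation}
on $(0,\ell]$. For fixed $\eta$ and $\delta\to0$, the function $\psi\le\delta^\eta r^{1-\eta}$ tends to zero uniformly, and with all derivatives away from $r=0$. Thus $g\to g^0$ smoothly on $\{r\ge r_1\}$ for every $r_1>0$.

The point of the second lemma is that its lower bound does not depend on $\eta$.

\begin{lem}\label{smooth}
Let $\ee$ be small. For every $\eta\in(0,\frac12]$ and all sufficiently small $\delta$, depending on $\ee$ and $\eta$, the metric $g$ satisfies $\sigma(\cR)\ge\ee/30$ on $E$.
\end{lem}

\begin{proof}
First consider $0<r\le r_1$, and assume $\delta\le r_1$. Put $s=\psi'/(1-\ee/\tau)\in[0,1]$. With absolute implied constants,
\[
y=1+O(r_1^2),\qquad\Phi=O(r_1^2),\qquad p=(1-s)\ee+s\tau+O(r_1^2).
\]
We have $\psi/a\ge\psi/r\ge\psi'\ge s/2$. If $r_1$ is so small that $\eta/(4r_1^2)\ge12\tau+\ee$, then \eqref{psi} gives
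\[
-\frac{a''}a=\ee+\frac\psi a\Big(-\frac{\psi''}\psi-\ee\Big)\ge(1-s)\ee+6\tau s .
\]
Introduce the matrix, affine in $(p,v)$,
\[
\cM(p,v)=\frac p7\begin{pmatrix}2&5\\5&2\end{pmatrix}\oplus\frac p7\begin{pmatrix}2&5\\5&2\end{pmatrix}\oplus\begin{pmatrix}v&-10p/7\\-10p/7&10\tau/7\end{pmatrix}.
\]
By \eqref{blocks}, \eqref{P} and $K\ge2\tau$,
\[
\cR\ge(1-s)\,\cM(\ee,\ee)+s\,\cM(\tau,6\tau)-O(r_1^2)\,I .
\]
Each of the first two blocks of $\cM(p,v)$ has eigenvalues $-3p/7$ and $p$. Lemma \ref{schur} therefore gives $\sigma(\cM(\ee,\ee))\ge\ee/7-O(\ee^2)\ge\ee/8$. The last block of $\cM(\tau,6\tau)$ is at least $\tau I$, because $5\cdot\frac37>(\frac{10}7)^2$. Hence $\sigma(\cM(\tau,6\tau))=\tau/7\ge\ee/8$.

By concavity, $\sigma(\cR)\ge\ee/8-O(r_1^2)$. Fix $r_1$, depending on $\ee$ and $\eta$, so that this is at least $\ee/30$. The bound extends to $r=0$ by continuity. On $\{r\ge r_1\}$ it holds for small $\delta$ by Lemma \ref{model}.
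\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $x_1,\dots,x_N$ be the chosen points and $W_1,\dots,W_N$ the cores. The parameters will be fixed in the order
\[
\ee,\qquad\zeta,\qquad t_0\ \text{ and }\ \eta=t_0^2,\qquad\delta,
\]
where $\zeta$ is the size of a conformal change and $t_0$ is the radius of the holes. The constants $C$, and those implied by $O(\cdot)$, are independent of all these parameters. The argument has four parts.

\medskip
(1) \emph{Estimates near a chosen point.} Fix $x=x_i$, with local group $\Gamma=\{1\}$ or $\{\pm1\}$. Put $\hat h=b(0)^2h=\frac75h$ and $\hat b=b/b(0)$. On a uniformizing disc around $x$, take normal coordinates $\xi\in\RR^2$ for $\hat h$. Trivialize the circle bundle by parallel transport along radial geodesics, so that $\theta=d\phi+\alpha$ for a 1-form $\alpha$ on the disc. With $(r,\phi)$ as polar coordinates on the fibre, this gives a chart in $\RR^4$ on which $\Gamma$ acts by scalar multiplication. Let
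\[
t=\sqrt{r^2+|\xi|^2}.
\]
Fix a small $t_1\le1$, depending only on $h$ and the points, such that the $N$ charts $\{t\le t_1\}$ are disjoint.

For $0\le s\le1$ define
\[
a_s=(1-s)r+sa,\qquad b_s=1-s+s\hat b,\qquad \hat h_s=\hat h_{jk}(s\xi)\,d\xi^jd\xi^k,
\]
and let $\alpha_s$ be the pull-back of $\alpha$ under $\xi\mapsto s\xi$. Then
\[
g_s=dr^2+a_s^2(d\phi+\alpha_s)^2+b_s^2\hat h_s
\]
is a smooth path of $\Gamma$-invariant metrics, from the Euclidean metric $g_0$ to $g_1=g$. Each has the form \eqref{ansatz}, with $\frac57s^2\tau$ in place of $\tau$.

\begin{claim}\label{local}
On $\{0<t\le t_1\}$, uniformly in $s$, the metric $g_s$ satisfies
\[
\cR\ge-CI,\qquad|\nabla t|=1+O(t^2),\qquad(1-\eta-Ct^2)I\le\Hess\frac{t^2}2\le(1+Ct^2)I .
\]
\end{claim}

Indeed, $a_s$ satisfies \eqref{abounds}, because both $r$ and $a$ do. From \eqref{defb},
\[
|b_s-1|\le Cr^2,\qquad|b_s'|\le Cr,\qquad|b_s''|\le C .
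\]
The curvature of $\hat h_s$ is uniformly bounded. So every entry of \eqref{blocks} is bounded, except the diagonal entry $-a_s''/a_s$, which is nonnegative. This proves the first estimate.

The $\xi^j$ are normal coordinates for each $\hat h_s$. Hence $t^2|\nabla t|^2=r^2+|\xi|^2/b_s^2$, which proves the second estimate.

For the third, the connection forms in Section 2.2 give
\[
\Hess\frac{r^2}2=\mathrm{diag}\Big(1,\ \frac{ra_s'}{a_s},\ \frac{rb_s'}{b_s},\ \frac{rb_s'}{b_s}\Big).
\]
On the span of $e_2,e_3$, the Hessian of $|\xi|^2/2$ equals its Hessian for $\hat h_s$, which is $I+O(t^2)$ in this frame. Its remaining entries are $O(|b_s'||\xi|+a_s|\xi|)=O(t^2)$. Adding the two Hessians proves the claim where $r>0$, and hence everywhere by continuity.

\medskip
(2) \emph{The boundary of a hole.} Let $t_0<t_1/2$ be small, put $\eta=t_0^2$, and let $Y=\{t=t_0\}$. By Claim \ref{local} and the Gauss equation, for every $s$ the sphere $Y$ satisfies
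\begin{equation}\label{sphere}
\II=t_0^{-1}I+O(t_0),\qquad\sec(g_s|_Y)\ge t_0^{-2}-C,
\end{equation}
where the normal points towards increasing $t$. Let $V_s$ be the volume of $(Y,g_s)$. The volume density of $g_s$ relative to $g_0$ is $(1+O(t^2))\,a_s/r$, and $|\nabla t|=1+O(t^2)$. Therefore
\[
V_s=(1+O(t_0^2))\int_Y\frac{a_s}r\,dV_{g_0}.
\]
We have $a_s\ge a$ and $a_0/r\le4\ee$. Moreover $\psi/r\le1$, and $\psi/r\to0$ for $r>0$ as $\delta\to0$. So, for small $t_0$ and then small $\delta$,
\begin{equation}\label{vol}
V_1\le(1+Ct_0^2)V_s\quad(0\le s\le1),\qquad V_1\le5\ee\,V_0 .
\end{equation}

Identify $Y/\Gamma$ with $S^3/\Gamma$ by dilation. The gluing map then identifies $\partial W_i$ with $S^3/\Gamma$, and Proposition \ref{round} gives a constant $c_{W_i}$. We now fix $\ee$ so small that Lemmas \ref{model} and \ref{smooth} hold, that $\ell>3$, and that
\begin{equation}\label{eps}
(5\ee)^{1/3}\le c_{W_i}\qquad\text{for all }i .
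\end{equation}

\medskip
(3) \emph{Inserting the cores.} Fix a smooth nonincreasing function $\chi$ with $\chi'=-1$ on $(0,t_1/2]$ and $\chi=0$ on $[t_1,\infty)$. Remove $\{t<t_0\}$, and put $w=\zeta\chi(t)$ on the remaining part, where $0<\zeta<1$. There $\eta\le t^2$, so Claim \ref{local} gives
\[
\Hess t=t^{-1}\Big(\Hess\frac{t^2}2-dt^2\Big)\ge-CI .
\]
Since $\chi'\le0$, it follows that $\Hess w\le C\zeta I$. By \eqref{conf} and Lemma \ref{smooth}, the metric $\tilde g=e^{2w}g$ satisfies
\[
e^{2w}\sigma(\tilde\cR)\ge\frac\ee{30}-C\zeta .
\]
Fix $\zeta$ so that the right side is positive. This choice is independent of $t_0$ and $\delta$.

The function $w$ is constant on $Y$. So the constant multiple $e^{-2w(t_0)}\tilde g$ induces the metric $g|_Y$. By \eqref{conf} and \eqref{sphere}, the principal curvatures of $Y$ in this multiple are at most
\[
t_0^{-1}+Ct_0-\zeta(1-Ct_0^2)\ \le\ H:=t_0^{-1}-\zeta/2,
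\]
provided that $t_0$ is small in terms of $\zeta$. Consider on $Y/\Gamma$ the metrics
\[
h_s=H^2\,(V_1/V_s)^{2/3}\,g_s|_Y .
\]
They all have the same volume. By \eqref{sphere} and \eqref{vol},
\[
\sec(h_s)\ge\frac{1-Ct_0^2}{(1-\zeta t_0/2)^2}>1
\]
when $t_0$ is small in terms of $\zeta$. We fix such a $t_0$.

The metric $h_0$ is the standard round metric of radius $Ht_0(V_1/V_0)^{1/3}\le(5\ee)^{1/3}$. By \eqref{eps}, $W_i$ fills $h_0$. By Proposition \ref{neck}, it fills $h_1=H^2g|_Y$. After scaling, $W_i$ thus has a 3-positive metric with boundary $(Y/\Gamma,g|_Y)$ and $\II>HI$. On the other side, the complement of the hole, with the metric $e^{-2w(t_0)}\tilde g$, has outward second fundamental form at least $-HI$. So Proposition \ref{glue} applies.

Undo the constant scaling, and carry this out at each of the $N$ points. We obtain a 3-positive metric on the glued manifold which equals $g$ on $\{r\ge2\}$.

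\medskip
(4) \emph{The outer boundary.} Choose a smooth function $w_1(r)$, vanishing for $r\le3$, with $w_1'(\ell)>0$. Take it so small in $C^2$ that $e^{2w_1}g^0$ is 3-positive on $\{r\ge2\}$. By Lemma \ref{model} and \eqref{conf}, the boundary $r=\ell$ is then strictly convex and has positive sectional curvature. These conditions are open, and $g\to g^0$ smoothly on $\{r\ge2\}$ as $\delta\to0$.

Finally, fix $\delta$ small enough for this step, for Lemma \ref{smooth}, and for \eqref{vol}. Multiplying the metric of part (3) by $e^{2w_1}$ shows that the glued manifold is a core.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $M^\circ$ for a closed four-manifold $M$ with an open ball removed. The empty connected sum is $S^4$, for which the theorem is clear.

\begin{proof}
(1) Apply Theorem \ref{core} with no points. It shows that $E_1=(\CP^2)^\circ$ and $E_2$ are cores.

Next apply it to $E_1$ with $k+l-1$ points, gluing a copy of $E_1$ into each hole. Each gluing map may be chosen to preserve or to reverse orientation. Hence $(k\,\CP^2\,\#\,l\,\overline{\CP}{}^2)^\circ$ is a core whenever $k+l\ge1$.

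\medskip
(2) The minimal resolution of $\CP(1,2,1)$ is the second Hirzebruch surface, which is diffeomorphic to $S^2\times S^2$. It is obtained by replacing a neighbourhood of the singular point with the disc bundle of Euler number $-2$. As an unoriented manifold, this bundle is the core $E_2$. So Theorem \ref{core}, applied to $E_*$ and its singular point, shows that $(S^2\times S^2)^\circ$ is a core.

Apply the theorem to $E_*$ once more, with $E_2$ at the singular point and copies of $(S^2\times S^2)^\circ$ at $k-1$ smooth points. This shows that $(\#_k(S^2\times S^2))^\circ$ is a core for every $k\ge1$.

\medskip
(3) If $M^\circ$ is a core, then by Proposition \ref{round} it has a 3-positive metric whose boundary is a strictly convex standard round sphere. By Proposition \ref{glue} we may attach the round hemisphere of the same radius. The result is a 3-positive metric on $M$.
\end{proof}

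\section{Proof of Corollary \ref{class}}

We recall three theorems. A closed spin four-manifold with positive scalar curvature has signature zero \cite{Li}. If the intersection form of a closed simply connected smooth four-manifold is definite, then it is diagonalizable over $\mathbb Z$ \cite{D}. Two closed simply connected smooth four-manifolds with isomorphic intersection forms are homeomorphic \cite{F}.

\begin{proof}
A 3-positive curvature operator has positive trace, so (1) implies (2).

A closed simply connected four-manifold is spin exactly when its intersection form is even. Hence (3) depends only on the homeomorphism type, and (2) implies (3) by \cite{Li}.

Assume (3). If the intersection form is odd, then it is diagonalizable. This follows from \cite{D} in the definite case, and from the classification of indefinite unimodular forms \cite{MH} otherwise. If the form is even, then it has signature zero, so it is a sum of hyperbolic planes by \cite{MH}. In both cases $M$ has the intersection form of a manifold in Theorem \ref{main}. By \cite{F} it is homeomorphic to that manifold, which gives (1).
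\end{proof}

\end{document}
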